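# The minimal number of sums in formulas for 9$j$, 12$j$ and higher 3$nj$ coefficients of SU(2) and $u_q(2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least number of summations in a factorial sum formula is determined for the $3nj$ coefficients of the first and second kinds of SU(2) and $u_q(2)$. It is three for the $9j$ coefficient, four for the $12j$ coefficient of the second kind, and $n+1$ for all the other irreducible coefficients of these two kinds. In particular, the triple, fourfold and fivefold sums of Ališauskas cannot be shortened. The bounds hold for any number of factorials in the summand, and also for piecewise formulas and linear combinations of sums. They follow from an invariant of the classical vector configuration, which is estimated by stretching its triangles one after another.

## I. INTRODUCTION

The $6j$ coefficient of SU(2) is a single factorial sum. A $3nj$ coefficient of the first or second kind is a sum of products of $n$ such coefficients [1], and hence an $(n+1)$-fold sum. Ališauskas and Jucys [2] reduced the $9j$ coefficient to a triple sum, and Rosengren [3] derived this reduction from Dougall's summation theorem. Ališauskas [4] extended the method to $u_q(2)$ and to $12j$ coefficients, with the aim of minimizing the number of sums. He obtained triple sums for the $q$-$9j$ coefficient, fourfold sums for the $q$-$12j$ coefficient of the second kind, and fivefold sums for that of the first kind.

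These results are upper bounds, and the triple sum is still the simplest known form of the $9j$ coefficient [5]. The negative results known to us are of a different nature. They exclude a particular type of single series [5,6], or exhibit a holonomic sequence that is not a balanced multiple sum at all [7]. The purpose of this paper is to determine the minimum exactly. The admitted formulas are specified in Sec. II A.

**Theorem.** *For SU(2) and for $u_q(2)$, the least $r$ for which the $3nj$ coefficient has an $r$-fold sum formula is as follows.*

| | $n=3$ | $n=4$ | $n\ge5$ |
|---|---|---|---|
| first kind | $3$ | $5$ | $n+1$ |
| second kind | | $4$ | $n+1$ |

The coefficient of the second kind with $n=3$ is a product of two $6j$ coefficients and is left out. Thus the two reductions by Dougall's theorem are the only cases in which the standard expansion can be shortened.

The proof builds on several known ideas. The generating function of a recoupling coefficient goes back to Schwinger and Bargmann [8]; for general graphs see [9–11]. Garoufalidis [12] studied a multiple sum through the Stirling potential $\sum\varepsilon_i a_i\log a_i$ and related it to additive $K$-theory. We replace $a\log a$ by the tensor $a\otimes a$, as in Cathelineau's infinitesimal dilogarithm [13].

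Section II contains the definitions, the upper bounds and the classical configurations. In Sec. III we introduce an invariant that bounds the number of sums from below. Section IV proves the bound $n$, which settles the $9j$ coefficient and the $12j$ coefficient of the second kind. Section V proves the bound $n+1$ in the other cases. The passage from a sum formula to the invariant is carried out in Appendices A and B.

## II. PRELIMINARIES

### A. Multiple sum formulas

The graph of the coefficient is a closed ladder with *rails* $j_i,k_i$ and *rungs* $l_i$, $1\le i\le n$. Its $2n$ vertices are the triangles $(j_i,j_{i+1},l_i)$ and $(k_i,k_{i+1},l_i)$. Here $(j_{n+1},k_{n+1})$ means $(k_1,j_1)$ for the first kind and $(j_1,k_1)$ for the second. We write $j=(j_e)$ for all $3n$ momenta. They range over the lattice of half-integer vectors with an integer sum at each vertex.

A *term* in $z\in\mathbb Z^r$ is an expression
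$$
T(j,z)=Q(j,z)\,\chi(j,z)\prod_{i=1}^N\big[(a_i(j,z)+b_i)!\big]^{\varepsilon_i},\qquad \varepsilon_i=\pm1. \tag{2.1}
$$
Here $Q$ is a polynomial, $\chi$ is a multiplicative character of the lattice, the $a_i$ are integer-valued linear forms, and $b_i\in\mathbb C$. The term is summed over those $z$ for which all integer arguments of factorials are nonnegative. This range must be finite for each $j$.

An *$r$-fold sum formula* expresses the coefficient, for all admissible $j$, as the product of the $2n$ usual triangle coefficients $\Delta$ and a finite linear combination of such sums. Any linear inequality can be imposed by a factor $L!/L!$, so piecewise formulas are included.

For $u_q(2)$ we use $q$-factorials of integer arguments. We also admit $q$ raised to a quadratic polynomial in $(j,z)$, and let $Q$ be a polynomial in powers $q^{a(j,z)}$ with $a$ linear, whose coefficients are meromorphic at $q=1$. Put $q=e^h$. Each Taylor coefficient in $h$ of $[L]!/L!$ is a polynomial in $L$. The constant term in $h$ of an $r$-fold $q$-formula is therefore an $r$-fold formula for SU(2). So it suffices to prove the lower bounds for SU(2).

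The upper bounds are known. Inserting Racah's formula in the expansion in $6j$ or $q$-$6j$ coefficients gives $n+1$ sums. The triple and fourfold sums are the first formulas of Secs. III A and V B of [4]. In the latter, all numerator arguments are nonnegative when $j_1+j_2\le j_3+j_4$ in the notation used there. The opposite case reduces to this one by the symmetry that reverses the order of the columns.

### B. Vector configurations

A *configuration* assigns a traceless complex $2\times2$ matrix to each half-edge $h$. The matrices on the two halves $h,\bar h$ of an edge $e$ are opposite, and the three at each vertex sum to zero. It also specifies a *length* $j_e\ne0$ for each edge, such that these matrices have eigenvalues $\pm j_e$.

On the ladder the matrices are
$$
\mathbf J_i,\qquad \mathbf K_i=\mathbf X-\mathbf J_i,\qquad \mathbf L_i=\mathbf J_{i+1}-\mathbf J_i,
$$
with $\mathbf X,\mathbf J_1,\dots,\mathbf J_n$ free. The lengths are square roots of $3n$ distinct irreducible quadratic forms. Hence the configurations form a smooth irreducible variety $\mathcal S$ of dimension $3n+3$, on which the lengths are linearly independent. Let $\Lambda$ be their $\mathbb Q$-span.

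For a field $K\supset\mathbb C$ put $K^\flat=(K^\times/\mathbb C^\times)\otimes\mathbb Q$. Further tensor products are over $\mathbb Q$. Let $\lambda_h$ be an eigenvector on $h$ with eigenvalue $j_e$, and let $[\,\cdot,\cdot\,]$ denote the determinant. At a vertex with half-edges $f,g,h$ put $s_{fg}=j_f+j_g-j_h$. Define
$$
\theta=\sum_{\text{angles }fg}s_{fg}\otimes[\lambda_f,\lambda_g]-\sum_{\text{edges }e}2j_e\otimes[\lambda_h,\lambda_{\bar h}]\ \in\ \Lambda\otimes\mathbb C(\mathcal S)^\flat. \tag{2.2}
$$
This tensor is invariant under conjugation. It does not depend on the normalization of the eigenvectors, because $s_{fg}+s_{fh}=2j_f$.

### C. Stretched triangles

Choose one eigenline for each of the three matrices at a vertex. The locus where these lines coincide will be called a *branch*. On it the sum $t$ of the three chosen eigenvalues vanishes. We call $t$ a *vertex form*. The *opposite* branch uses the three other eigenlines and has the form $-t$. Since the lengths are nonzero, at most one pair $\pm t$ vanishes at a given vertex of a configuration.

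**Lemma 1.** *Let $\mathcal O$ be a local ring of $\mathcal S$. Each vertex form $t_v$ in its maximal ideal factors as $t_v=A_vB_v$, where $A_v,B_v$ are local equations of the two branches. With a suitable naming of the branches,*
$$
\theta\equiv\sum_v\pm\, t_v\otimes A_v \pmod{\Lambda\otimes\mathcal O^\times}. \tag{2.3}
$$
*Up to a unit, the local equation of a branch is the bracket of the chosen eigenvectors on any two of its edges.*

*Proof.* Put $\mu_h=\lambda_{\bar h}$ and write $\mathbf J_h$ for the matrix on $h$. Taking the determinant of $\mathbf J_f+\mathbf J_g=-\mathbf J_h$, and expanding $[\lambda_g,(\mathbf J_f+\mathbf J_g+\mathbf J_h)\lambda_f]=0$, gives
$$
(j_f+j_g)^2-j_h^2=4j_fj_g\frac{[\lambda_f,\lambda_g][\mu_f,\mu_g]}{[\lambda_f,\mu_f][\lambda_g,\mu_g]},
$$
$$
(j_f-j_g+j_h)[\lambda_f,\lambda_g][\lambda_h,\mu_h]=2j_h[\lambda_f,\lambda_h][\lambda_g,\mu_h].
$$
Both identities persist under $j\to-j$, $\lambda\leftrightarrow\mu$ on any edge. The first gives the factorization. It also shows that $[\lambda_f,\lambda_g]$ is a unit unless $s_{fg}$ or $j_f+j_g+j_h$ vanishes. The second shows that in the latter case the three brackets $[\lambda,\lambda]$ at the vertex agree up to units. Their coefficients in (2.2) add up to $j_f+j_g+j_h$. ∎

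Let $Y\subset\mathcal S$ be irreducible, and let $\Lambda_Y$ be the span of the lengths restricted to $Y$. By (2.3), $\theta$ restricts to a tensor $\theta_Y\in\Lambda_Y\otimes\mathbb C(Y)^\flat$, in which the terms with $t_v|_Y=0$ drop out.

## III. AN INVARIANT BOUNDING THE NUMBER OF SUMS

### A. Presentations

In this section $\Lambda$ is any finite-dimensional $\mathbb Q$-subspace of a field $K\supset\mathbb C$, and $\theta\in\Lambda\otimes K^\flat$. A *presentation* of $\theta$ consists of a field $\Omega\supset K$, a $\mathbb Q$-space $V$ with $\Lambda\subset V\subset\Omega$, a field $E$ with $\mathbb C\subset E\subset\Omega$, and a congruence
$$
\theta\equiv\sum_i\varepsilon_i\,a_i\otimes a_i \pmod{V\otimes E^\flat},\qquad 0\neq a_i\in V,\quad \varepsilon_i\in\mathbb Q. \tag{3.1}
$$
Its *size* is
$$
\dim(V/\Lambda)+\operatorname{trdeg}_{\mathbb C}E .
$$
Let $\rho(\theta)$ be the least size of a presentation, and write $\rho(Y)=\rho(\theta_Y)$.

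The terms $a\otimes a$ with $a\in\Lambda$ are called *pure*. Adding pure terms does not change $\rho$. Neither does extending $K$, since we may pass to a compositum. For a given presentation and $0\ne t\in\Lambda$, put
$$
m(t)=\sum_{a_i\in\mathbb Qt}\varepsilon_ia_i .
$$

**Proposition 2.** *If the coefficient has an $r$-fold sum formula, then $\rho(\mathcal S)\le r$.*

The proof is in Appendices A and B. Informally, the $a_i$ are the factorial arguments at a critical point of the Stirling potential, and $E$ accounts for critical points at infinity.

### B. Reduction by a valuation

Valuations are trivial on $\mathbb C$, may have any rank, and are extended to larger fields as needed. We write $\operatorname{rk}$ for rational rank and $\mathfrak m$ for the maximal ideal. The *slope* $\nu(\theta)$ is obtained by applying $\nu$ to the second tensor factor.

Suppose that $\nu\ge0$ on $\Lambda$, and put $\Lambda_+=\{a\in\Lambda:\nu(a)>0\}$. Suppose also that the first factors of $\nu(\theta)$ lie in $\Lambda_+$. Taking residues then defines a tensor $\bar\theta$ over $\Lambda/\Lambda_+$. By (2.3), these assumptions hold for a valuation of $\mathbb C(Y)$ centered on a subvariety $Y'\subset Y$, and the reduction of $\theta_Y$ is $\theta_{Y'}$.

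Given a presentation, let $V_0$ and $V_+$ be the subspaces of $V$ on which $\nu\ge0$ and $\nu>0$. Choose a basis of $V$ adapted to the filtration by $\nu$. Let $E_1$ be the field generated over $E$ by the basis vectors of negative value. Define the *drop*
$$
\delta=\dim(V_+/\Lambda_+)+\operatorname{rk}\nu(E_1^\times). \tag{3.2}
$$

**Lemma 3.** *The space $\bar V=V_0/V_+$ and the residue field $\bar E$ of $E_1$ give a presentation of $\bar\theta$ whose size is smaller by at least $\delta$. Moreover:*

(a) *If $\delta=0$, then $\nu(\theta)=\sum_{a_i\in\Lambda}\varepsilon_i\nu(a_i)a_i$.*

(b) *If $\Lambda_+=0$, the values of $\nu$ on $V\setminus0$ and $E^\times$ generate a group of rational rank at most $\delta$.*

*Proof.* Every element of $V$ of negative value lies in $E_1^\times(1+\mathfrak m)$. Apply to the first factor of (3.1) a projection $V\to V_0$, followed by the residue map. The terms with $\nu(a_i)>0$ disappear. We obtain a congruence involving only the $a_i$ of value zero, modulo $\bar V$ tensored with the span of $E_1^\times$ and $1+\mathfrak m$. Both sides have slope zero, so we can take residues in the second factor. This is the required presentation.

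Its size is bounded by Abhyankar's inequality [14],
$$
\operatorname{trdeg}\bar E+\operatorname{rk}\nu(E_1^\times)\le\operatorname{trdeg}E_1\le\operatorname{trdeg}E+\dim(V/V_0),
$$
together with $\dim V=\dim(V/V_0)+\dim\bar V+\dim V_+$.

If $\delta=0$, then $\nu$ vanishes on $E^\times$ and on $V\setminus\Lambda_+$, which gives (a). For (b), note that $\nu$ takes at most $\dim V_+$ positive values on $V$, and that its negative values on $V$ belong to $\nu(E_1^\times)$. ∎

**Corollary 4.** *Let $Y',Y''$ be prime divisors of $Y$, and let $t$ be a vertex form that is nonzero on $Y$. Suppose that on each divisor $t=0$ is the only new linear relation among the lengths, and that no other vertex becomes stretched. If $Y'$ lies only on one branch of $t$, and $Y''$ only on the other, then*
$$
\rho(Y)\ge1+\min\{\rho(Y'),\rho(Y'')\}.
$$

*Proof.* By (2.3), valuations centered on the two divisors have slopes $\pm\nu(t)t$ and $0$, in some order. A valuation with $\delta=0$ has slope $\nu(t)m(t)$. This cannot hold for both, so one of them has $\delta\ge1$. ∎

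## IV. 9$j$ COEFFICIENTS AND 12$j$ COEFFICIENTS OF THE SECOND KIND

### A. Flat configurations

Call the pair of rails $(j_i,k_i)$ *section* $i$, so that rung $i$ joins sections $i$ and $i+1$ (indices modulo $n$). Choose a vertex $v_i$ on each rung. Section $i$ is a *switch* if $v_{i-1}$ and $v_i$ lie on different rails of it. The number of switches is odd for the first kind and even for the second, and there is no other restriction. We use the following sets of switches:
$$
\begin{array}{ll}
\{1,2,3\}&\text{first kind, }n=3,\\
\{1,2,3,4\}&\text{second kind, }n=4,\\
\{1,3,4\}&\text{first kind, }n\ge4,\\
\{1,3,4,5\}&\text{second kind, }n\ge5.
\end{array} \tag{4.1}
$$
In the last two cases we take $v_1,v_2$ to be the ends of the rail $j_2$. The rails meeting the chosen vertices form at least three paths, called *runs*, each leading from one switch to the next.

Let $\pm x$ be the eigenvalues of $\mathbf X$, and let a hat denote a length taken with a sign. If $\mathbf J_i\psi=\hat\jmath\psi$ and $\mathbf K_i\psi'=\hat k\psi'$, then
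$$
\hat\jmath-\hat k=[\psi',\mathbf X\psi]/[\psi',\psi]. \tag{4.2}
$$
If one matrix of a section is $\hat\jmath\,\mathbf U$, where $\mathbf U$ has eigenvalues $\pm1$, then the squared length of the other is
$$
x^2-\hat\jmath\operatorname{tr}(\mathbf{XU})+\hat\jmath^{\,2}. \tag{4.3}
$$
This polynomial in $\hat\jmath$ is square-free unless $\mathbf X$ and $\mathbf U$ share an eigenline.

Conjugate $\mathbf X$ to diagonal form, and represent eigenlines by vectors $(1,\xi)$. The two values $\xi,\tilde\xi$ for $\mathbf J_i$ and the two values for $\mathbf K_i$ have the same product $\pi_i$. When these four values are distinct, finite and nonzero, they determine both matrices by (4.2). Thus $x$, the $\pi_i$ and the $2n$ ratios $\xi/\tilde\xi$ are local coordinates.

Let $\mathcal N$ be a component of the locus where the two rail matrices at every $v_i$ are proportional. The signs of the lengths can be chosen at will. On $\mathcal N$ all $\pi_i$ coincide, and each run has a single pair of eigenlines. The free parameters are $x$, $\pi$, one eigenline for each run, and, in each nonswitch section, the length of the rail belonging to the run. Let $t_i$ be the vertex form at $v_i$ that vanishes on $\mathcal N$.

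*The only linear relations among the lengths on $\mathcal N$ are the combinations of the $t_i$.* Indeed, the $t_i$ eliminate the $l_i$. In a nonswitch section one length is a free variable and the other is irrational in it by (4.3), so neither enters a relation. At a switch, $j_i+k_i$ and $j_i-k_i$ have poles on two different divisors by (4.2). These divisors differ for different switches, because there are at least three runs.

For Sec. V we need a variant in the last two cases of (4.1). Let $t,t'$ be any vertex forms at $v_1,v_2$, and put
$$
H=t+ct',\qquad c\in\mathbb Q^\times. \tag{4.4}
$$
Choose the signs on $\mathcal N$ so that $t_1$ is $t$ with the sign of $l_1$ reversed, and $t_2$ is $t'$ with the sign of $j_3$ reversed. On $\mathcal N$ the equation $H=0$ then reads $j_2=\pm j_1\pm cj_3$. It defines a smooth divisor $\mathcal N_H$, since $j_2$ is a free parameter.

On $\mathcal N_H$ the matrices $\mathbf J_1,\mathbf J_2,\mathbf J_3$ are multiples of one $\mathbf U$. By (4.3), $k_2^2$ is a square-free polynomial in $j_1,j_3$, coprime to $k_1^2$ and $k_3^2$. All the other lengths lie in a purely transcendental extension of $\mathbb C(\mathbf X,\mathbf U)(j_1,k_1,j_3,k_3)$, so $k_2$ enters no linear relation. Hence the relations on $\mathcal N_H$ are spanned by $H$ and the $t_i$.

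In particular, on both $\mathcal N$ and $\mathcal N_H$ the lengths are generically nonzero, and the only vanishing vertex forms are the $\pm t_i$.

### B. Successive stretching

Let $\xi,\tilde\xi$ and $\xi',\tilde\xi'$ describe the rails at $v_i$ in sections $i$ and $i+1$, ordered so that they agree on $\mathcal N$. Put $\alpha_i=\xi'/\xi$ and $\beta_i=\tilde\xi'/\tilde\xi$. By Lemma 1, the two branches at $v_i$ are $\alpha_i=1$ and $\beta_i=1$.

We have $\alpha_i\beta_i=\pi_{i+1}/\pi_i$. The quotients $\alpha_i/\beta_i$ compare the coordinates $\xi/\tilde\xi$ along the runs, and they are independent because the runs are paths. Hence the only relation is
$$
\prod_{i=1}^n\alpha_i\beta_i=1. \tag{4.5}
$$
Any $2n-1$ of the functions $\alpha_i-1,\beta_i-1$ are therefore part of a local coordinate system at the generic point of $\mathcal N$. At the generic point of $\mathcal N_H$ we may add $H$ to them.

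Declare each rung to be *free*, *stretched* (impose one of $\alpha_i=1$, $\beta_i=1$), or *flat* (impose both). Require at least two rungs not to be flat. In the variant, impose also $H=0$. These equations define a unique irreducible variety $Y$ through $\mathcal N$, or through $\mathcal N_H$, which we call a *stratum*. By (4.5), no further $\alpha_i$ or $\beta_i$ is identically $1$ on it.

A linear relation among the lengths on $Y$ holds on $\mathcal N$, or on $\mathcal N_H$. It cannot involve $t_i$ for a free rung $i$, because $t_i$ remains nonzero when all the other free rungs are stretched. So the relations on $Y$ are exactly the imposed ones. Corollary 4 therefore applies to the two ways of stretching any free rung, and induction gives the following.

**Lemma 5.** *If a stratum $Y$ has $d$ free rungs, then*
$$
\rho(Y)\ge d+\min\rho(Y'),
$$
*where $Y'$ runs over the $2^d$ strata obtained by stretching all of them.*

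Taking all rungs free gives $\rho(\mathcal S)\ge n$. By Proposition 2, the $9j$ coefficient needs three sums and the $12j$ coefficient of the second kind needs four.

## V. 12$j$ COEFFICIENTS OF THE FIRST KIND AND HIGHER 3$nj$ COEFFICIENTS

We now treat the last two cases of (4.1).

### A. Two adjacent stretched triangles

**Lemma 6.** *Let rungs $1$ and $2$ be stretched along branches that use different eigenlines of $\mathbf J_2$, and let the other rungs be free. This stratum $Y_1$ satisfies $\rho(Y_1)\ge n-1$.*

*Proof.* By Lemma 5, it suffices to prove $\rho(Y)\ge1$ when the remaining rungs are stretched too. Let $\psi_i$ be the common eigenline at $v_i$. Given $\mathbf X,\psi_{i-1},\psi_i$, section $i$ is of one of three types.

1. It is a switch, and $\psi_{i-1}\ne\psi_i$. Then $\mathbf J_i$ runs over an affine line. One length is free, and one combination $\kappa_i=\pm j_i\pm k_i$ is given by (4.2).
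2. It is not a switch, and $\psi_{i-1}\ne\psi_i$. Then one length is free and the other is given by (4.3). Section 2 is of this type.
3. It is not a switch, and $\psi_{i-1}=\psi_i$. Then $\mathbf J_i$ runs over an affine plane, and both lengths are free.

Letting $\mathbf X$ and the distinct $\psi_i$ vary gives an irreducible variety of codimension $n$ that contains the generic point of $\mathcal N$. Its closure is therefore $Y$.

The matrices $\mathbf J_3,\mathbf J_4$ have eigenlines $\psi_2,\psi_4$, respectively, and $\mathbf K_3,\mathbf K_4$ have the eigenline $\psi_3$. Denote the corresponding eigenvalues by hats. The eigenvalue of $\mathbf L_3$ on $\psi_3$ is $\hat k_3-\hat k_4$. So (4.2) gives a vertex form at the vertex $(j_3,j_4,l_3)$:
$$
t=(\hat k_4-\hat\jmath_4)-(\hat k_3-\hat\jmath_3)
=\frac{[\psi_2,\psi_4]\,[\psi_3,\mathbf X\psi_3]}{[\psi_2,\psi_3]\,[\psi_4,\psi_3]}. \tag{5.1}
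$$
Let $Y'$ be the divisor $\psi_2=\psi_4$, and let $Y''$ be a divisor on which $\psi_3$ is an eigenline of $\mathbf X$. Both exist in the parametrization, since $\psi_2$ and $\psi_4$ are not neighbors in the cyclic list of distinct lines.

On $Y'$ the matrices $\mathbf J_3,\mathbf J_4$ share the line $\psi_2$, with eigenvalues $\hat\jmath_3,\hat\jmath_4$. On $Y''$ they share $\psi_3$, with the opposite eigenvalues. If they were proportional, then $\psi_3$, as an eigenline of $\mathbf L_3$, would be an eigenline of both and of $\mathbf X$. That would force $\psi_2=\psi_4$ as well. So each divisor lies on just one branch of $t$, and these branches are opposite.

On either divisor, a linear relation among the rail lengths can involve only the $\kappa_i$, by the description of the three types. The function $\kappa_1$, and $\kappa_5$ for the second kind, have poles not shared by the others. Also $\kappa_3\neq0$. Hence $t=0$ is the only new relation. It involves exactly $j_3,k_3,j_4,k_4$, so no other vertex becomes stretched. Corollary 4 now gives $\rho(Y)\ge1$. ∎

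### B. Choice of the two triangles

Suppose from now on that $\theta$ has a presentation of size at most $n$. Put
$$
\theta'=\theta-\sum_{a_i\in\Lambda}\varepsilon_i\,a_i\otimes a_i .
$$

First, $m(H)=0$ for every form (4.4) built from the two ends of any rail. Indeed, by the symmetry of the ladder we may call that rail $j_2$. The stratum $H=0$ with all rungs free is a divisor with $\rho\ge n$, by Lemma 5. Its valuation therefore has drop zero. It also has slope zero, by (2.3), and Lemma 3(a) gives $m(H)=0$.

Next, a vertex form $t=AB$ contributes to $\theta'$ a term $t\otimes A^eB^{e\pm1}$, with $e\in\mathbb Q$ determined by (2.3) and $m(t)$. Call a branch *active* if its exponent is nonzero. Of two opposite branches, at least one is active.

Fix a vertex. On one of its two rails, both eigenlines must occur among the active branches. Otherwise all active branches would use one fixed eigenline on each rail. A branch using just one of these two lines would then be inactive, and so would its opposite.

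Take any active branch at the other end of that rail. We can pair it with an active branch at the first vertex that uses the other eigenline of the rail. Relabel the rail as $j_2$, and choose $\mathcal N$ so that $t_1,t_2$ are the forms of these two active branches. Denote their local equations by $A_1,A_2$.

Let $Y_1$ be the stratum $A_1=A_2=0$. Let $Y_2\subset Y_1$ be the stratum on which rungs 1 and 2 are flat, so that also $B_1=B_2=0$. Lemmas 6 and 5 give
$$
\rho(Y_1)\ge n-1,\qquad \rho(Y_2)\ge n-2. \tag{5.2}
$$
Only combinations of $t_1,t_2$ vanish on $Y_2$, and $m(t_1+ct_2)=0$ for $c\ne0$. Let $\mathcal O$ be the local ring of $\mathcal S$ at $Y_2$, and let $\Lambda''$ be a complement of $\langle t_1,t_2\rangle$ in $\Lambda$. Then
$$
\theta'=t_1\otimes t_1^{e_1}F_1+t_2\otimes t_2^{e_2}F_2+\theta'',\qquad e_1e_2\ne0. \tag{5.3}
$$
Here $\theta''\in\Lambda''\otimes\mathcal O^\times$, and $F_i$ is $B_i^{\pm1}$ times a rational power of a unit of $\mathcal O$.

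### C. Impossibility of $n$ sums

Let $\nu$ be the order of vanishing along $Y_1$. Then $\nu(t_1)=\nu(t_2)=1$, and the residue $\tau$ of $t_1/t_2$ is transcendental over $\mathbb C(Y_1)$. Since $\nu(\theta')=e_1t_1+e_2t_2\ne0$, the drop is positive. By (5.2) it is exactly one, and the reduced presentation of $\theta_{Y_1}$ has the minimal size $n-1$.

It follows that $\bar V$ and $\bar E$ are algebraic over $\mathbb C(Y_1)$. Otherwise some valuation trivial on $\mathbb C(Y_1)$ would be nonzero on one of their elements. By Lemma 3(b), it would give a smaller presentation of the same tensor.

Let $\bar M$ be the $\mathbb Q$-span of $\bar V\setminus0$ and $\bar E^\times$ in the $\flat$-group of the residue field. We claim that
$$
\bar F_1,\ \bar F_2\in\bar M. \tag{5.4}
$$
Since $\delta=1$, formula (3.2) leaves two cases.

*Case 1: $V_+=\Lambda_+$.* Then $\theta'\in V\otimes G$, where $G$ is spanned by the elements of $V$ of value zero, by $E_1^\times$, and by $1+\mathfrak m$. By (5.3), both $t_i^{e_i}F_i$ belong to $G$. Hence so does $(t_1/t_2)F_1^{1/e_1}F_2^{-1/e_2}$. This element has value zero, so its residue lies in $\bar M$. That makes $\tau$ algebraic over $\mathbb C(Y_1)$, and this case cannot occur.

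*Case 2: $\dim V_+=3$, and $\nu$ is trivial on $E_1$.* Now $V=V_0$, and
$$
\theta'\equiv\sum_{a_i\in V_+\setminus\Lambda}\varepsilon_i\,a_i\otimes a_i\pmod{V\otimes G_0}, \tag{5.5}
$$
where $G_0$ is spanned by $E^\times$ and the elements of $V$ of value zero.

Compose $\nu$ with a valuation of its residue field that is trivial on $\mathbb C(Y_1)$ and positive on $\tau$. The composite $\omega$ vanishes on $G_0$. The values $\omega(t_1)>\omega(t_2)$ are linearly independent over $\mathbb Q$. By (5.3), the slope $\omega(\theta')$ is a tensor of rank two, so the $a_i$ in (5.5) cannot all have the same value.

Take two of them with different values, and rescale them to agree modulo $\langle t_1,t_2\rangle$. Their difference has value at least $\omega(t_2)$. The one with the larger value, say $\zeta$, therefore satisfies $\omega(\zeta)>\omega(t_2)$.

Expand the $a_i$ in the basis $\zeta,t_1,t_2$ of $V_+$. Whenever its $t_2$-coordinate is nonzero, $a_i$ is a rational multiple of $t_2$ times an element of $1+\mathfrak m_\omega$. Complete $\zeta,t_1,t_2$ and a basis of $\Lambda''$ to a basis of $V$, and compare the coefficients of $t_2$ in (5.3) and (5.5). We find that $F_2$ is a product of a power of $t_2$, an element of $G_0$, and a power of an element of $1+\mathfrak m_\omega$. The power of $t_2$ is trivial because $\omega(F_2)=0$. Taking residues gives $\bar F_2\in\bar M$. The same argument with $1/\tau$ in place of $\tau$ gives $\bar F_1\in\bar M$, which proves (5.4).

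Finally, $B_1,B_2$ are local equations of $Y_2$ in $Y_1$. Take a valuation of $\mathbb C(Y_1)$ centered on $Y_2$, with linearly independent values on $B_1$ and $B_2$. No new linear relation among the lengths appears on $Y_2$, so $\Lambda_+=0$. By (5.4) and Lemma 3(b), the drop is at least two. Therefore
$$
\rho(Y_2)\le(n-1)-2,
$$
contrary to (5.2).

Thus $\rho(\mathcal S)\ge n+1$. Together with Proposition 2 and the upper bounds of Sec. II A, this completes the proof of the Theorem. ∎

## VI. CONCLUDING REMARKS

The triple, fourfold and fivefold sums of [4] have the least possible multiplicity, and so does the standard expansion of every higher coefficient of the first or second kind. For the $9j$ coefficient and the $12j$ coefficient of the second kind, each summation is forced by the two ways of stretching a triangle. The fifth summation for the $12j$ coefficient of the first kind is forced by the interaction of two adjacent stretched triangles.

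The Theorem concerns finite sums that represent the coefficient on its whole domain. It does not restrict formulas for stretched or otherwise specialized coefficients. Proposition 2 and Sec. III do not use the ladder structure. They may help to determine the minimum for the remaining kinds of $3nj$ coefficients, which first appear at $n=5$ and are not treated here.

## APPENDIX A: THE GENERATING FUNCTION

Let $F(j)$ be the coefficient divided by its $2n$ triangle coefficients $\Delta$. A sign $(-1)^{\text{linear}}$ may be ignored, since it can be absorbed in $\chi$.

The exponential $\exp([\lambda_f,\lambda_g]+[\lambda_g,\lambda_h]+[\lambda_h,\lambda_f])$ generates the $3j$ symbols divided by $\Delta$. Contraction along $e$ is performed by $\exp(\pm y_e[\partial_h,\partial_{\bar h}])$ at $\lambda=0$. The resulting Gaussian contraction gives [8–11]
$$
Z=\sum_jF(j)y^{2j}=P^{-2},\qquad P=\Big(\prod_ey_e\Big)\operatorname{Pf}M. \tag{A1}
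$$
The antisymmetric matrix $M$ is indexed by half-edges. Its only nonzero entries are $M_{h\bar h}=\pm1/y_e$, and $M_{gh}=\pm1$ for distinct half-edges at a common vertex.

Expanding the Pfaffian gives $P=\sum_C\pm\prod_{e\in C}y_e$, summed over the unions $C$ of disjoint cycles, including the empty one. This multilinear polynomial is irreducible. Indeed, a factorization would divide the edges into two classes with no cycle meeting both.

Let $\mathcal C$ be the conormal variety of $P=0$ in the torus. It is the closure of the set of pairs $(y,j)$ with $P(y)=0$, $dP(y)\ne0$, and $(j_e)$ proportional to $(y_e\partial_eP)$. It is irreducible of dimension $3n$. Put
$$
\theta_0=\sum_e2j_e\otimes y_e^{-1}.
$$

**Lemma 7.** *The $j_e$ are linearly independent on $\mathcal C$, and $\rho(\theta_0)=\rho(\mathcal S)$.*

*Proof.* At a generic point of $\mathcal C$ the kernel of $M$ has dimension two. A basis of it gives vectors $\lambda_h\in\mathbb C^2$ with $\sum_gM_{hg}\lambda_g=0$. The derivatives $\partial\operatorname{Pf}M/\partial M_{gh}$ are proportional to $[\lambda_g,\lambda_h]$. We can therefore scale the basis so that $2j_e=M_{h\bar h}[\lambda_{\bar h},\lambda_h]$. Bracketing the kernel equation with $\lambda_h$ then gives $s_{gh}=M_{gh}[\lambda_g,\lambda_h]$.

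Neither $j_e$ nor $s_{gh}$ vanishes on $\mathcal C$. Each is proportional to a nonzero partial sum of $P$ without constant term, and such a sum is not divisible by $P$.

Define
$$
\mathbf J_h\psi=\tfrac12M_{h\bar h}\big(\lambda_h[\lambda_{\bar h},\psi]+\lambda_{\bar h}[\lambda_h,\psi]\big).
$$
This traceless matrix has eigenvalue $j_e$ on $\lambda_h$, and $\mathbf J_{\bar h}=-\mathbf J_h$. The kernel equation and the antisymmetry of $M$ show that the three matrices at a vertex sum to zero. We have obtained a configuration.

The conditions $[\lambda_g,\lambda_h]=\pm s_{gh}$ fix its eigenvectors up to finitely many choices. So the configuration determines $y_e=\pm[\lambda_h,\lambda_{\bar h}]/2j_e$ up to finitely many choices. The configurations obtained, together with their conjugates, thus have dimension $3n+3$ and are dense in $\mathcal S$.

Consequently $\mathbb C(\mathcal C)$ and $\mathbb C(\mathcal S)$ have a common extension in which the lengths are identified. There (2.2) gives
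$$
\theta_0-\theta=\sum_e2j_e\otimes2j_e-\sum s_{gh}\otimes s_{gh},
$$
which is a combination of pure terms. ∎

## APPENDIX B: FROM A SUM FORMULA TO A PRESENTATION

Let $\mathcal D$ be the ring of differential operators in $y$ with Laurent polynomial coefficients, filtered by order. Write $j_e=\frac12y_e\partial_e$. Its graded ring is $R=\mathbb C[y^{\pm1},j]$. Let $\mathfrak p\subset R$ be the prime ideal of $\mathcal C$. Every operator annihilating $Z=P^{-2}$ has its principal symbol in $\mathfrak p$, as one sees from the pole of highest order.

We use the following standard facts.

- Holonomic sequences are closed under products and integer affine substitutions. In particular, terms (2.1), extended by zero, have holonomic generating series [15].
- The restriction of a holonomic module to a coordinate subspace is holonomic [16, Sec. 5.2].
- For a holonomic ideal of the Weyl algebra in variables $(y,\tau)$, there is a polynomial $b\ne0$ such that the ideal contains $b(\sum\tau_a\partial_{\tau_a})+B$, where every monomial of $B$ has higher degree in $\tau$ than in $\partial_\tau$ [16, Theorem 5.1.2].
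- A good filtration induces a good filtration on a submodule, and any two good filtrations are equivalent up to a shift.

### 1. Auxiliary sums

Suppose that an $r$-fold formula is given. Include the triangle inequalities in each term, and discard constant factorials. Replacing $L!$ by $L!\,L!/L!$, we may assume that every integer argument in the numerator also occurs in the denominator. For each term and each $p\in\mathbb N^N$, put
$$
T_p=\chi\prod_i\big[(a_i+b_i+\varepsilon_ip_i)!\big]^{\varepsilon_i},\qquad G_p=\sum_{j,z}T_p\,y^{2j}.
$$
Here $T_p=0$ if a denominator argument is a negative integer.

With $\mathbf e_i$ the $i$th unit vector, $T_{p+\mathbf e_i}=(a_i+\text{const})T_p$. Therefore
$$
\sum_ic_iG_{p+\mathbf e_i}=(\mu+\text{const})\,G_p\qquad\text{whenever }\sum_ic_ia_i=\mu\in\Lambda. \tag{B1}
$$
For a lattice vector $u=(u',u'')$ in $(j,z)$-space, put $\sigma_i(u)=\varepsilon_ia_i(u)$. Shifting the summation variables gives
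$$
y^{-2u'}G_p=\chi(u)\,G_{p+\sigma(u)}\qquad\text{whenever }p+\sigma(u)\ge0. \tag{B2}
$$
Since the ranges are finite, the $a_i$ of a nonzero term span, together with $\Lambda$, all linear forms in $(j,z)$. Hence $Z$ is a $\mathbb C[j]$-combination of the $G_p$ of the various terms.

### 2. Linear growth

For each term expand
$$
\sum_{j,z}T_0\,y^{2j}(1+\tau)^z=\sum_\alpha\Phi_\alpha(y)\tau^\alpha .
$$
The $\Phi_\alpha$ of all terms generate a holonomic $\mathcal D$-module $\mathcal M$, since it is a quotient of a finite sum of restrictions to $\tau=0$. Fix a good filtration $\mathcal M_m$ on it.

The operator $b+B$ expresses $b(|\alpha|)\Phi_\alpha$ through the $\Phi_\beta$ with $|\beta|<|\alpha|$, using operators of bounded order. As $b$ has finitely many roots, $\Phi_\alpha\in\mathcal M_{C(1+|\alpha|)}$ for some integer $C$. The quotient $T_p/T_0$ is a polynomial of degree $|p|$. Thus, with a larger $C$,
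$$
G_p\in\mathcal M_{C(1+|p|)}. \tag{B3}
$$

### 3. Order along $\mathcal C$

We use an elementary form of algebraic microlocalization [17]. Write $\operatorname{ord}g\le m$ if $Dg\in\mathcal M_{m+e}$ for some operator $D$ of order $e$ whose symbol is not in $\mathfrak p$.

This defines a $\mathcal D$-module filtration. Indeed, for an operator $B$ of order $e'$, expand
$$
D^kB=\sum_i\binom ki(\operatorname{ad}D)^i(B)\,D^{k-i}.
$$
Each commutator loses one order, so $D^kBg\in\mathcal M_{m+e'+ke}$ for large $k$. This proves compatibility with the action of $\mathcal D$. Taking $B$ to be the operator used for a second element proves compatibility with sums.

Let $\mathcal G$ be the associated graded module. By construction, homogeneous elements of $R\setminus\mathfrak p$ act injectively on $\mathcal G$. Every homogeneous element of $\mathcal G$ has a multiple, by such an element, in the image of $\operatorname{gr}\mathcal M$. Holonomicity implies that $(\operatorname{gr}\mathcal M)_{\mathfrak p}$ has finite length. Hence some power $\mathfrak p^k$ annihilates $\mathcal G$.

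We have $\operatorname{ord}Z>-\infty$. Otherwise, since the filtration induced on $\mathcal DZ$ is good, we would obtain $DZ=D'Z$, with the symbol of $D$ outside $\mathfrak p$ and $D'$ of lower order. This is impossible, because $D-D'$ would annihilate $Z$.

So for at least one term, which we now fix, the function $f(p)=\operatorname{ord}G_p$ is not identically $-\infty$.

### 4. Leading coefficients

For $\epsilon>0$ let $p^\epsilon$ maximize $f(p)-\epsilon\|p\|^2$, where the norm is Euclidean. By (B3) a maximum exists, and $2\epsilon p^\epsilon$ remains bounded as $\epsilon\to0$. Pass to a sequence along which $2\epsilon p^\epsilon\to w\in\mathbb R_{\ge0}^N$.

Put $I=\{i:w_i\ge1\}$. Then $p_i^\epsilon\to\infty$ for $i\in I$. Let $m\in\mathbb Z^N$ be fixed, with $m_i\ge0$ for $i\notin I$. Maximality gives
$$
f(p^\epsilon+m)\le f(p^\epsilon)+\langle w,m\rangle+o(1).
$$
Since the finite values of $f$ are integers, we get, for small $\epsilon$,
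$$
f(p^\epsilon+m)\le f(p^\epsilon)+\langle w,m\rangle. \tag{B4}
$$

Introduce invertible variables $X_i$ of degree $w_i$ for $i\in I$. Give the $j_e$ degree one and the $y_e$ degree zero. Consider two families of elements of $R[X^{\pm1}]$.

(i) For each linear relation $\sum c_ia_i=\mu\in\Lambda$, take the part of highest degree of $\sum c_iX_i-\mu$, provided that this degree is at least one. In determining that degree, $X_i$ is given degree $w_i$ for every $i$.

(ii) For each lattice vector $u$ with $a_i(u)=0$ for all $i\notin I$, take $y^{-2u'}-\chi(u)X^{\sigma(u)}$.

The elements (ii) are homogeneous, by (B2) and by (B4) applied to $\pm\sigma(u)$.

These elements generate a proper ideal over $\mathbb C(\mathcal C)$. Suppose not. Then some homogeneous $s\in R\setminus\mathfrak p$ lies in the ideal generated by them and $\mathfrak p$. So $s^k$ is a finite combination of the elements (i), (ii) and elements of $\mathfrak p^k$.

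For small $\epsilon$, send each monomial $X^m$ occurring in this identity to the class of $G_{p^\epsilon+m}$ in $\mathcal G$, taken in degree $f(p^\epsilon)+\langle w,m\rangle$. The class is zero if that degree is not an integer. By (B4) this defines an $R$-linear map. By (B1) and (B2) it kills the multiples of (i) and (ii) that occur, and it also kills $\mathfrak p^k$. Thus $s^k$ annihilates the nonzero class of $G_{p^\epsilon}$, which contradicts injectivity.

We conclude that (i) and (ii) have a common zero, with all $X_i\ne0$, in some field $\Omega\supset\mathbb C(\mathcal C)$.

### 5. The presentation

Let $W$ be the $\mathbb Q$-space of linear forms in $(j,z)$, so that $\dim(W/\Lambda)=r$. Filter $W$ by assigning weight $w_i$ to $a_i$ and weight one to $\Lambda$. By (i), on each graded piece of weight at least one, the assignments $a_i\mapsto X_i$ and $j_e\mapsto j_e$ define a linear map into $\Omega$.

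Let $\phi:W\to\Omega$ be a projection onto $W_{\le1}$, followed by the map for weight one. It kills $W_{<1}$ and is the identity on $\Lambda$. Put
$$
V=\phi(W),\qquad E=\mathbb C(X_i:w_i>1).
$$
Then
$$
\dim(V/\Lambda)+\operatorname{trdeg}E\le\dim(W_{\le1}/\Lambda)+\dim(W/W_{\le1})=r.
$$
The equations (ii) say that
$$
\theta_0=\sum_{i\in I}\varepsilon_i\,a_i\otimes X_i\qquad\text{in }(W/W_{<1})\otimes\Omega^\flat .
$$
Applying $\phi$ to the first factor gives
$$
\theta_0\equiv\sum_{w_i=1}\varepsilon_i\,X_i\otimes X_i\pmod{V\otimes E^\flat}.
$$
This is a presentation of size at most $r$. Together with Lemma 7 it proves Proposition 2. ∎
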